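\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{palatino}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}

\title{A short proof of the continuous $k$-Sperner theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subset of $[0,1]^n$ is a \emph{chain} if any two of its points are comparable in the coordinatewise order. Mitsis, Pelekis and Vlas\'ak proved that, among the measurable subsets of $[0,1]^n$ that meet every chain in $1$-dimensional Hausdorff measure at most $\kappa$, the slab
\[
\left\{\x\in[0,1]^n : \frac{n-\kappa}{2}\le x_1+\cdots+x_n\le \frac{n+\kappa}{2}\right\}
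\]
has the largest volume. We give a one-page proof, valid in every axis-parallel box. The box is cut into L-shaped slices, each slice is unfolded into a box of one dimension less, and Fubini's theorem completes an induction. The proof involves no discretisation or approximation, and assumes no result on finite partially ordered sets.
\end{abstract}

\noindent\emph{Keywords}: $k$-Sperner families; symmetric chains; Hausdorff measure; Fubini's theorem

\noindent\emph{MSC (2020)}: 05D05; 28A78; 06A07

\section{Prologue, related work and main result}

For $\x,\y\in\R^n$, the notation $\x\le\y$ means that $x_i\le y_i$ for every $i$, and a \emph{chain} is a subset of $\R^n$ on which this order is total. In every dimension, $S(\x)$ stands for the sum of the coordinates of $\x$. We write $\Le^n$ for Lebesgue measure and $\Ha^s$ for $s$-dimensional Hausdorff outer measure. Unless qualified, \emph{measurable} means Lebesgue measurable.

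Our starting point is the following extension of Sperner's theorem~\cite{Sperner}.

\bigskip

\begin{theorem}[Erd\H{o}s~\cite{Erdos}]\label{erdos}
Let $1\le k\le n$ be integers. If no chain in $A\subset\{0,1\}^n$ has more than $k$ points, then $|A|$ is at most the sum of the $k$ largest of the numbers $\binom n0,\ldots,\binom nn$.
\end{theorem}

Thus one cannot do better than take the $k$ middle layers. In the solid cube, for real $\kappa\in(0,n]$, the role of these layers is played by the slab
\[
A_\kappa^\ast:=\left\{\x\in[0,1]^n : \frac{n-\kappa}{2}\le S(\x)\le\frac{n+\kappa}{2}\right\}.
\]
An extremal property of this slab was found by Engel.

\bigskip

\begin{theorem}[Engel~\cite{Engel}]\label{engel}
Let $\kappa\in(0,n]$, and let $A\subset[0,1]^n$ be a measurable set such that $S(\y)-S(\x)<\kappa$ whenever $\x\le\y$ are points of $A$. Then $\Le^n(A)\le\Le^n(A_\kappa^\ast)$.
\end{theorem}

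Engel's hypothesis limits how far apart the points of a chain can be. Mitsis, Pelekis and Vlas\'ak showed that, as in Theorem~\ref{erdos}, it suffices to limit the size of the chain.

\bigskip

\begin{definition}[Thin sets]
A set $A\subset\R^n$ is \emph{$\kappa$-thin} if $\Ha^1(C)\le\kappa$ for every chain $C\subset A$.
\end{definition}

Subsets of chains are chains, so a set $A\subset[0,1]^n$ is $\kappa$-thin exactly when $\Ha^1(A\cap C)\le\kappa$ for all chains $C\subset[0,1]^n$. The latter is the form used in~\cite{MPV}, whose main theorem reads as follows.

\bigskip

\begin{theorem}[Mitsis, Pelekis and Vlas\'ak~\cite{MPV}]\label{main}
Let $\kappa\in(0,n]$. Every measurable $\kappa$-thin set $A\subset[0,1]^n$ satisfies $\Le^n(A)\le\Le^n(A_\kappa^\ast)$. The set $A_\kappa^\ast$ is itself $\kappa$-thin, and
\begin{equation}\label{volume}
\Le^n(A_\kappa^\ast)=1-\frac{2}{n!}\sum_{j=0}^{\lfloor\frac{n-\kappa}{2}\rfloor}(-1)^j\binom nj\left(\frac{n-\kappa}{2}-j\right)^n .
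\end{equation}
\end{theorem}

The proof in~\cite{MPV}, which is the only earlier one we know, approximates $A$ by the cells of a fine grid in which $A$ has density close to $1$. It then applies the $k$-Sperner theorem for products of finite chains, followed by Engel's asymptotic formula for sums of Whitney numbers. Its longest part is a lemma that threads a chain through a given chain of cells so as to collect enough length from $A$.

The purpose of this note is to prove Theorem~\ref{main} without any of these steps. Once the cube is replaced by an arbitrary box, the inequality follows by a direct induction on the dimension. By a \emph{box} we mean a product of non-empty compact intervals, single points being allowed. If $B$ is a box with centre $\mathbf c$, its \emph{central slab} is
\[
B_\kappa:=\{\x\in B : |S(\x)-S(\mathbf c)|\le\kappa/2\}.
\]

\bigskip

\begin{theorem}\label{boxes}
Let $B\subset\R^n$ be a box and let $\kappa\ge0$. Every measurable $\kappa$-thin set $A\subset B$ satisfies $\Le^n(A)\le\Le^n(B_\kappa)$.
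\end{theorem}

The idea behind the induction belongs to de Bruijn, van Ebbenhorst Tengbergen and Kruyswijk~\cite{BTK}, who partitioned a product of finite chains into symmetric chains by repeatedly cutting a rectangle into nested L-shaped hooks. Such a partition gives a well-known proof of Theorem~\ref{erdos} (see~\cite{Anderson}). Continuous versions of these partitions are also known. David, Spink and Tiba~\cite{DST} construct them for various polytopes, including boxes with rational vertices, in order to decompose finite posets. What we add is the observation that unfolding the hooks respects both $\Le^n$ and $\Ha^1$, so that the classical induction can be run on the measurable set $A$ itself.

Besides Fubini's theorem and linear changes of variables, we use three basic properties of $\Ha^1$ (see~\cite[Chapter~2]{EG}): Borel sets are $\Ha^1$-measurable; on $\R$ it equals Lebesgue outer measure; and it does not increase under $1$-Lipschitz maps, so that isometries preserve it.

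\subsection{Organisation}

Section~\ref{sec:main} derives Theorem~\ref{main} from Theorem~\ref{boxes}, which amounts to checking two known facts about $A_\kappa^\ast$. Section~\ref{sec:boxes} contains the induction and can be read on its own. Section~\ref{sec:remarks} records some by-products and recalls a problem from~\cite{MPV}.

\section{Proof of Theorem~\ref{main}}\label{sec:main}

The inequality $\Le^n(A)\le\Le^n(A_\kappa^\ast)$ is the case $B=[0,1]^n$ of Theorem~\ref{boxes}.

To see that $A_\kappa^\ast$ is $\kappa$-thin, we use an observation from~\cite[Section~2]{MPV}. If $\x\le\y$, then $\|\y-\x\|\le S(\y)-S(\x)$. Hence every chain $C$ is the image of $S(C)$ under a $1$-Lipschitz map, and
\begin{equation}\label{length}
\Ha^1(C)\le\Ha^1(S(C)).
\end{equation}
When $C\subset A_\kappa^\ast$, the set $S(C)$ lies in an interval of length $\kappa$, so $\Ha^1(C)\le\kappa$.

Formula~\eqref{volume} is classical (see~\cite{MM}). Put $r=(n-\kappa)/2$. The complement of $A_\kappa^\ast$ in the cube consists of two disjoint congruent copies of $K=\{\x\in[0,1]^n:S(\x)<r\}$. The part of the simplex $\{\x\ge\mathbf 0:S(\x)<r\}$ in which $j$ prescribed coordinates exceed $1$ has volume $(r-j)^n/n!$ if $0\le j\le r$, and is empty if $j>r$. Inclusion--exclusion gives $\Le^n(K)=\frac1{n!}\sum_{j=0}^{\lfloor r\rfloor}(-1)^j\binom nj(r-j)^n$, which proves~\eqref{volume}. \qed

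\section{Proof of Theorem~\ref{boxes}}\label{sec:boxes}

We use induction on $n$. If $n=1$, then $A$ is itself a chain, and so
\[
\Le^1(A)\le\min\{\kappa,\Le^1(B)\}=\Le^1(B_\kappa).
\]
Let $n\ge2$. After a translation, $B=[0,a]\times[-b,0]\times D$, where $D$ is a box in $\R^{n-2}$. (If $n=2$, omit $D$ and the variable $\z$ below.) For $t\in\R$, define $\varphi_t:\R\times\R^{n-2}\to\R^n$ by
\[
\varphi_t(u,\z)=
\begin{cases}
(t,\,-t+u,\,\z), & \text{if } u<0,\\
(t+u,\,-t,\,\z), & \text{if } u\ge0.
\end{cases}
\]
This map folds $\R^{n-1}$ through a right angle onto the hook $\{\x:\min\{x_1,-x_2\}=t\}$; see Figure~\ref{fig}. Note that $\x=\varphi_t(u,\z)$ always satisfies $x_1+x_2=u$, and that the hook meets $B$ only if $0\le t\le m:=\min\{a,b\}$. We need three properties of these maps.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\fill[gray!25] (0.2,0) -- (1.8,0) -- (4.8,-3) -- (3.2,-3) -- cycle;
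\draw (0,0) rectangle (5,-3);
\foreach \s in {0.5,1,2,2.5} {\draw (\s,-3) -- (\s,-\s) -- (5,-\s);}
\draw[very thick] (1.5,-3) -- (1.5,-1.5) -- (5,-1.5);
\node[above left] at (0,0) {\small $(0,0)$};
\node[below right] at (5,-3) {\small $(a,-b)$};
\node[below] at (1.5,-3) {\small $u=t-b$};
\node[right] at (5,-1.5) {\small $u=a-t$};
\end{tikzpicture}
\caption{The hooks and the central slab for $n=2$. The bold hook has its corner at $(t,-t)$.}
\label{fig}
\end{figure}

(i) \emph{If $E\subset B$ is measurable, then $\varphi_t^{-1}(E)$ is measurable for almost every $t$, and}
\[
\Le^n(E)=\int_0^m\Le^{n-1}\big(\varphi_t^{-1}(E)\big)\,dt .
\]
As functions of $(t,u,\z)$, both formulas in the definition are linear maps of determinant $1$. They take the half-spaces $\{u<0\}$ and $\{u\ge0\}$ onto $\{x_1+x_2<0\}$ and $\{x_1+x_2\ge0\}$, respectively. So $(t,u,\z)\mapsto\varphi_t(u,\z)$ is a measure-preserving bijection of $\R^n$, and (i) is Fubini's theorem.

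(ii) \emph{For $0\le t\le m$, the set $\varphi_t^{-1}(B)$ is a box, and its central slab is $\varphi_t^{-1}(B_\kappa)$.}

The definition of $\varphi_t$ gives $\varphi_t^{-1}(B)=[t-b,\,a-t]\times D$. The first factor has midpoint $a/2-b/2$, so $S$ takes the same value at the centre of this box as at the centre of $B$. Since $S(\varphi_t(u,\z))=S(u,\z)$, we obtain (ii).

(iii) \emph{The set $\varphi_t^{-1}(A)$ is $\kappa$-thin.}

Let $C\subset\varphi_t^{-1}(A)$ be a chain. The map $\varphi_t$ preserves order, so $\varphi_t(C)$ is a chain in $A$. The parts of $C$ in $\{u<0\}$ and $\{u\ge0\}$ are mapped isometrically onto the parts of $\varphi_t(C)$ in $\{x_1+x_2<0\}$ and $\{x_1+x_2\ge0\}$. Half-spaces are $\Ha^1$-measurable, so adding the two parts gives $\Ha^1(C)=\Ha^1(\varphi_t(C))\le\kappa$.

For almost every $t\in[0,m]$, the induction hypothesis therefore applies to the subset $\varphi_t^{-1}(A)$ of the box $\varphi_t^{-1}(B)$. By (i) and (ii),
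\[
\Le^n(A)=\int_0^m\Le^{n-1}\big(\varphi_t^{-1}(A)\big)\,dt
\le\int_0^m\Le^{n-1}\big(\varphi_t^{-1}(B_\kappa)\big)\,dt=\Le^n(B_\kappa).
\]
This completes the induction. \qed

\section{Concluding remarks}\label{sec:remarks}

Neither Theorem~\ref{erdos} nor Theorem~\ref{engel} was used above, and the latter is now a corollary. Indeed, if $C$ is a chain in a set satisfying Engel's hypothesis, then $S(C)$ has diameter at most $\kappa$, so the set is $\kappa$-thin by~\eqref{length}. Inequality~\eqref{length} also contains the bound $\Ha^1(C)\le n$ for chains $C\subset[0,1]^n$, which is the first result of~\cite{MPV}.

The proof tests $A$ against very few chains. For $\x\le\y$, let $P(\x,\y)$ be the polygonal path from $\x$ to $\y$ that raises the coordinates to their final values one at a time, from the last to the first. As $u$ grows, $\varphi_t$ raises $x_2$ before $x_1$, so it maps $P(\x,\y)$ onto $P(\varphi_t(\x),\varphi_t(\y))$. In dimension one, $B$ is itself such a path. The same induction thus proves Theorem~\ref{boxes} under the weaker assumption that $\Ha^1(A\cap P(\x,\y))\le\kappa$ for all $\x\le\y$ in $B$. Each of these paths consists of at most $n$ axis-parallel segments.

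Theorem~\ref{main} concerns the case $s=1$ of a more general question.

\bigskip

\begin{problem}[Mitsis, Pelekis and Vlas\'ak~\cite{MPV}]
Given $s\in[0,1]$ and $\beta\ge0$, determine the supremum of $\Ha^{n-1+s}(A)$ over the measurable sets $A\subset[0,1]^n$ of Hausdorff dimension $n-1+s$ in which every chain has $\Ha^s$-measure at most $\beta$.
\end{problem}

For $s=0$ and a positive integer $\beta$ the answer is $\beta n$ (see~\cite{EMPR,PV}), and the supremum is attained (see~\cite{Janzer} and the preprint~\cite{Campbell}). Our argument does not cover $0<s<1$, because the Fubini identity in (i) fails in general for Hausdorff measures of fractional dimension.

\end{document}
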